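\documentclass{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cyc}{Cyc}
\DeclareMathOperator{\mult}{Mult}
\DeclareMathOperator{\omult}{OMult}
\DeclareMathOperator{\rad}{rad}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\frS}{\mathfrak S}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\un}[1]{\underline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Separability criterion for circulant S-rings]
{A short proof of the separability criterion for circulant S-rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Evdokimov and Ponomarenko characterized the separable quasidense S-rings
over a cyclic group in two ways: by the coset closure and by multipliers.
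We give a short proof of both criteria. A multiplier is read off from the
values of an isomorphism at fixed generators of subgroups, and an
isomorphism is obtained from a multiplier by an explicit formula.
Neither the theory of coset S-rings nor the resolution of singular classes
is needed.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite abelian group, written additively, and for
$X\subseteq G$ let $\un X$ be the sum of the elements of $X$ in the group
ring $\Z G$. A subring $\cA$ of $\Z G$ is a \emph{Schur ring}
(\emph{S-ring}) if it is spanned by the elements $\un X$, where $X$ runs
over a partition of $G$ that has $\{0\}$ as a class and is stable under
$X\mapsto -X$. The classes are the \emph{basic sets}, and their number is
the \emph{rank}. The S-ring is \emph{circulant} if $G$ is cyclic.

A \emph{similarity} between S-rings over $G$ and $G'$ is a ring isomorphism
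$\varphi$ given by a bijection $X\mapsto X^\varphi$ of their basic sets. A
bijection $f:G\to G'$ is an \emph{isomorphism inducing} $\varphi$ if
\[
f(y+X)=f(y)+X^\varphi
\]
for all $y\in G$ and all basic sets $X$. A circulant S-ring is
\emph{separable} if every similarity from it to a circulant S-ring is
induced by an isomorphism. Not all of them are separable~\cite{EP01}.

Write $\Phi(\cA)$ for the group of similarities from $\cA$ to itself, and
$\Phi_\infty(\cA)$ for the subgroup of those induced by isomorphisms. By a
theorem of Muzychuk~\cite{M94}, similar S-rings over the same cyclic group
are equal. So a circulant S-ring $\cA$ is separable exactly when
$\Phi(\cA)=\Phi_\infty(\cA)$.

Evdokimov and Ponomarenko~\cite{EP} determined $\Phi_\infty(\cA)$ when $\cA$
is \emph{quasidense}, that is, when none of its sections of composite order
has rank~$2$. A \emph{coset} S-ring is one whose basic sets are cosets of
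subgroups. The \emph{coset closure} $\cA_0$ is the intersection of the coset
S-rings that contain~$\cA$. The main theorem of~\cite{EP} is the following.

\begin{theorem}\label{main1}
Let $\cA$ be a quasidense circulant S-ring. Then the similarities of $\cA_0$
leave $\cA$ invariant, and the group $\Phi(\cA_0)^\cA$ of their restrictions
to $\cA$ satisfies
\[
\Phi_\infty(\cA)=\Phi(\cA_0)^\cA .
\]
Hence $\cA$ is separable if and only if $\Phi(\cA)=\Phi(\cA_0)^\cA$.
\end{theorem}

The criterion has a second, arithmetic form. An $\cA$-multiplier is a
consistent family of automorphisms of certain sections of $G$. An outer
$\cA$-multiplier is a consistent family of cosets of automorphisms. Passing
to cosets gives a homomorphism $\theta:\mult(\cA)\to\omult(\cA)$ between the
groups of these families (see Subsection~\ref{ss:mult}).

\begin{theorem}\label{main2}
For a quasidense circulant S-ring $\cA$, separability is equivalent to the
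surjectivity of $\theta$.
\end{theorem}

Our purpose is to give a short proof of these two theorems. The proof
in~\cite{EP} relies on the theory of coset S-rings and coset closures
from~\cite{EP14}, on automorphisms of normal S-rings, and on the resolution
of singular classes. Singular classes enter because an isomorphism $f$ need
not act on a section of prime order as a group automorphism, and it is
corrected until it does. We do not correct $f$. Instead we record its value
at one generator of each section. If the generators are chosen well, the
consistency of these values comes down to the identity $f(px)=pf(x)$ on
certain sections of $p$-power order. The identity is trivial when the order
is~$p$, and has a short direct proof otherwise
(Section~\ref{s:tomult}). In the opposite direction, one formula turns a
multiplier into an isomorphism of both $\cA$ and $\cA_0$
(Section~\ref{s:toiso}). We never need to describe $\cA_0$, or even to know
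that it is a coset S-ring.

Besides elementary facts and the above remark on the definition of
separability, we quote only Schur's theorem on multipliers and the
Leung--Man structure theorem (Theorems~\ref{schur} and~\ref{LM}). Both
concern the partition into basic sets, not isomorphisms, and both underlie
the proof in~\cite{EP} as well.

Several ingredients come from earlier work. The notions of multiplier and
outer multiplier are taken from~\cite{EP14,EP}; for later uses
see~\cite{WP,WRP}. The permutation and the auxiliary S-ring in
Section~\ref{s:toiso} are a generalized multiplier and the ring of a key
partition in the sense of Muzychuk~\cite{M04}. His isomorphism criterion for
circulant graphs is closely related to Theorem~\ref{tomult}, but is not used.
Lemmas~\ref{principal} and~\ref{rigid} can also be deduced from the theory of
normal S-rings in~\cite{EP02}. The summation in Lemma~\ref{rigid} imitates
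the transfer homomorphism; see~\cite{WZ} for another elementary study of
maps preserving orbits of differences. Lemma~\ref{outer} is
\cite[Theorem~3.4]{EP}, with a different proof of surjectivity. We do not
revisit the applications to $p$-groups and duality given in~\cite{EP}.

\section{Auxiliary statements on S-rings}

Throughout, $G$ is the subgroup of order $n$ in $\Q/\Z$, and $\cA$ is an
S-ring over~$G$. The Sylow $p$-subgroup of a group $H$ is $H_p$. A
\emph{unit} is an integer coprime to $n$. For a section $S$ of $G$ we
identify $\aut(S)$ with $(\Z/|S|\Z)^\times$ and represent its elements by
units.

\subsection{Similarities and isomorphisms}
The elementary facts in the next two paragraphs are used without reference;
see \cite[Ch.~IV]{W} and \cite[Sections~2,~3]{EP14}.

A union of basic sets is an \emph{$\cA$-set}, and an \emph{$\cA$-group} if it
is a subgroup. Sums and intersections of $\cA$-sets are $\cA$-sets. For a
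nonempty $\cA$-set $X$, both $\grp X$ and $\rad(X)=\{g:\ g+X=X\}$ are
$\cA$-groups. If $L\le U$ are $\cA$-groups, then $S=U/L$ is an
\emph{$\cA$-section}. The images in $S$ of the basic sets $X\subseteq U$ are
the basic sets of an S-ring $\cA_S$, and $X$ meets all $L$-cosets of $X+L$ in
equally many points.

A similarity $\varphi\in\Phi(\cA)$ permutes the $\cA$-sets and respects their
sizes and the above operations. As $G$ is cyclic, it fixes every
$\cA$-group, and so gives a similarity $\varphi_S$ of $\cA_S$. The elements
fixed by $\varphi$ form an S-ring. If an isomorphism $f$ induces $\varphi$,
then so does $f-f(0)$, so we always assume $f(0)=0$. With this convention, the
isomorphisms of $\cA$ are the permutations $f$ of $G$ that permute the basic
sets $X$ and satisfy $f(y+X)=f(y)+f(X)$ for all $y$. Such an $f$ gives an
isomorphism $f^S$ of $\cA_S$ inducing~$\varphi_S$.

\begin{theorem}[{Schur; see \cite[Theorem~23.9]{W}}]\label{schur}
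If $X$ is a basic set and $m$ is a unit, then $mX$ is a basic set.
\end{theorem}

For $K\le\aut(G)$, the $K$-orbits are the basic sets of the
\emph{cyclotomic} S-ring $\cyc(K,G)$. Every subgroup of $G$ is a union of
such orbits. The next statement is the Leung--Man theorem~\cite{LM1,LM2}, as
refined in~\cite{EP02}, in the quasidense case; see
\cite[Theorem~4.1(1)]{EP12} and \cite[Theorem~3.1]{EKP}.

\begin{theorem}\label{LM}
If $\cA$ is quasidense, then one of the following holds:
\begin{enumerate}
\item $\cA$ is cyclotomic, and the basic sets containing generators of $G$
have trivial radical;
\item there are $\cA$-groups $0<L\le U<G$ such that every basic set outside
$U$ is a union of $L$-cosets.
\end{enumerate}
\end{theorem}

Clearly, (2) fails if some basic set with trivial radical generates~$G$. Note
also that quasidensity passes from $\cA$ to $\cA_S$.

\subsection{Projective equivalence}
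A section $U'/L'$ is a \emph{multiple} of $U/L$ if $U+L'=U'$ and
$U\cap L'=L$. This relation generates \emph{projective equivalence}.

For $H\le G$ let $I(H)$ be the set of prime powers $q>1$ dividing $|H|$,
that is, those with $1/q\in H$. This set determines $H$, and $I$ turns sums
and intersections into unions and intersections. Put
$I(U/L)=I(U)\setminus I(L)$, and write $T\sqsubseteq S$ if
$I(T)\subseteq I(S)$.

\begin{lemma}\label{proj}
Let $S$ and $T$ be $\cA$-sections. Then $T$ is projectively equivalent to a
subsection of $S$ if and only if $T\sqsubseteq S$. In this case some
$\cA$-section is a multiple both of $T$ and of an $\cA$-subsection of $S$.
\end{lemma}
\begin{proof}
Passing to a multiple preserves $I$, and passing to a subsection can only
shrink it. Conversely, let $T=V/M\sqsubseteq S=U/L$. Put $V_1=(V\cap U)+L$
and $M_1=(M\cap U)+L$. Then $I(V_1/M_1)=I(S)\cap I(T)=I(T)$. Comparing the
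sets $I$, we see that $(V+V_1)/(M+M_1)$ is a multiple of both $T$ and
$V_1/M_1$.
\end{proof}

We say that a unit $m$ \emph{induces} $\varphi_S$ if $Y^{\varphi_S}=mY$ for
all basic sets $Y$ of $\cA_S$.

\begin{lemma}\label{descent}
Let $T\sqsubseteq S$ be $\cA$-sections and $\varphi\in\Phi(\cA)$.
\begin{enumerate}
\item If $\cA_S=\cyc(K,S)$, then $\cA_T=\cyc(K',T)$, where $K'$ is the
reduction of $K$ modulo~$|T|$.
\item If $m$ induces $\varphi_S$, then it induces $\varphi_T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both statements are clear for a subsection. If an $\cA$-section $U'/L'$ is a
multiple of an $\cA$-section $U/L$, then $x+L\mapsto x+L'$ is a group
isomorphism that matches the two images of each basic set $X\subseteq U$. So
it identifies the S-rings and the similarities on these sections. Now apply
Lemma~\ref{proj}.
\end{proof}

\subsection{Principal sections and multipliers}\label{ss:mult}
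From now on $\cA$ is quasidense. The \emph{principal section} of a basic set
$X$ is $\grp X/\rad(X)$. For an $\cA$-section $S$, let $\aut_\cA(S)$ be the
group of all elements of $\aut(S)$ that fix every basic set of $\cA_S$. If
$\cA_S=\cyc(K,S)$, then $\aut_\cA(S)=K$, because an automorphism is determined
by the image of a generator.

\begin{lemma}\label{principal}
Let $S$ be a principal section and $x$ a generator of $S$. Then
$\cA_S=\cyc(K,S)$ for some $K$, and $\rad(Kx)=0$. If $\varphi\in\Phi(\cA)$,
then $(Kx)^{\varphi_S}=mKx$ for some unit $m$, and every such $m$ induces
$\varphi_S$.
\end{lemma}
\begin{proof}
The image of the basic set defining $S$ generates $S$ and has trivial
radical, so Theorem~\ref{LM} gives the first statement. The orbit
$(Kx)^{\varphi_S}$ generates $S$, and hence equals $mKx$ for a unit $m$. The
similarity $\psi=m^{-1}\varphi_S$ fixes $Kx$ and all subgroups of~$S$.
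Therefore its ring of fixed elements is quasidense and has $Kx$ as a basic
set. By Theorem~\ref{LM} this ring is $\cyc(K_1,S)$ with $K_1x=Kx$. Thus
$K_1=K$, and $\psi$ is the identity.
\end{proof}

Let $\frS_0$ be the set of $\cA$-sections $T$ such that $T\sqsubseteq S$ for
some principal section $S$. An \emph{$\cA$-multiplier} is a family
$\{m_S\}_{S\in\frS_0}$ with $m_S\in\aut(S)$ and
\[
m_T\equiv m_S\pmod{|T|}\qquad\text{whenever }T\sqsubseteq S .
\]
An \emph{outer $\cA$-multiplier} is a family $\{C_S\}_{S\in\frS_0}$ of cosets
of $\aut_\cA(S)$ in $\aut(S)$ such that $C_T$ is the reduction of $C_S$ modulo
$|T|$ whenever $T\sqsubseteq S$. By Lemma~\ref{proj} these are the
definitions of~\cite{EP}. By Lemmas~\ref{descent}(1) and~\ref{principal},
the family $\{\aut_\cA(S)\}$ is an outer multiplier, so we can put
\[
\theta(\{m_S\})=\{m_S\aut_\cA(S)\}.
\]

A multiplier \emph{induces} $\varphi\in\Phi(\cA)$ if $m_S$ induces $\varphi_S$
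for all $S\in\frS_0$. By Lemma~\ref{descent}(2) it is enough to check this
for principal $S$. In this case
\begin{equation}\label{onbasic}
X^\varphi=m_SX\qquad\text{for a basic set $X$ with principal section $S$},
\end{equation}
since both sides are unions of $\rad(X)$-cosets and have the same image
in~$S$.

\section{From isomorphisms to multipliers}\label{s:tomult}

The following lemma is all that we need to know about isomorphisms of a
principal section.

\begin{lemma}\label{rigid}
Let $S$ be a cyclic group, and let $K\le\aut(S)$ be such that the $K$-orbits
of generators have trivial radical. Let $f$ be an isomorphism of
$\cyc(K,S)$. Then $f$ acts componentwise on $S=\bigoplus_pS_p$, and
\[
f(py)=pf(y)\qquad\text{for all }y\in S_p .
\]
\end{lemma}
\begin{proof}
The map $f$ fixes each subgroup of $S$ and permutes its cosets. Write
$S=P\oplus Q$ with $P=S_p$. For $x\in P$ and $b\in Q$, the cosets $x+Q$ and
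$b+P$ meet only in $x+b$, so $f(x+b)=f(x)+f(b)$. This is the first
statement. The second is trivial if $|P|\le p$, so we identify $P$ with the
ring $\Z/p^a\Z$, where $a\ge2$.

Let $H$ be the kernel of the action of $K$ on $Q$, viewed as a subgroup of
$P^\times$. Take a generator $b$ of $Q$; then $f(b)$ is a generator too. For
$x,y\in P$ we have $f(y+K(x+b))=f(y)+K(f(x)+f(b))$. Intersecting both sides
with $f(P+b)=P+f(b)$ gives
\begin{equation}\label{Horb}
f(y+Hx)=f(y)+Hf(x),\qquad x,y\in P .
\end{equation}
Moreover,
\begin{equation}\label{pure}
1+p^{a-1}\notin H,
\end{equation}
for otherwise the $K$-orbits of generators would be unions of cosets of
$p^{a-1}P$.

Let $p$ be odd. The group $P^\times$ is cyclic, so $|H|$ divides $p-1$
by~\eqref{pure}. Hence $D=\{t\in P:\ t^p=t\}$ is a union of $H$-orbits. It is
also a transversal of $pP$ in $P$, and therefore so is $D'=f(D)$.
By~\eqref{Horb},
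\[
f(y+D)=f(y)+D',\qquad y\in P .
\]
In particular $f(y+1)-f(y)\in D'$. The class of this difference modulo $pP$
depends only on $y+pP$, and hence so does the difference itself. Thus for
$z\in pP$ the function $y\mapsto f(y+z)-f(y)$ does not change when $1$ is
added to $y$, and so
\[
f(y+z)=f(y)+f(z),\qquad y\in P,\ z\in pP .
\]
Now fix $y$. For $t\in D$ write $y+t=t^*+z_t$ with $t^*\in D$ and
$z_t\in pP$. Then $t\mapsto t^*$ permutes $D$, so $\sum_tz_t=py$. Therefore
\[
pf(y)+\sum_{t\in D}f(t)=\sum_{t\in D}f(y+t)
=\sum_{t\in D}\bigl(f(t^*)+f(z_t)\bigr)=\sum_{t\in D}f(t)+f(py),
\]
as required.

Let $p=2$. By~\eqref{pure}, $H$ meets the cyclic subgroup $1+4P$ of index~$2$
trivially, so $|H|\le2$. If $h+h'=2$ with $h,h'\in H$ and $h\ne1$, then
$h'\ne1$, so $h=h'=1+2^{a-1}$, contrary to~\eqref{pure}. Hence $w=y+1$ is the
only point of $P$ such that $w-y$ and $y+2-w$ lie in $H$. By~\eqref{Horb},
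$w=f(y+1)$ is the only point of $P$ such that $w-f(y)$ and $f(y+2)-w$ lie in
$Hf(1)$. The last condition is invariant under $w\mapsto f(y)+f(y+2)-w$.
Therefore $f(y+2)-f(y+1)=f(y+1)-f(y)$ for all $y$, and $f$ is additive
on~$P$.
\end{proof}

\begin{theorem}\label{tomult}
Every $\varphi\in\Phi_\infty(\cA)$ is induced by an $\cA$-multiplier.
\end{theorem}
\begin{proof}
Let $f$ be an isomorphism inducing $\varphi$. Each subgroup $U\le G$ has the
generator
\[
e_U=\sum_{p\mid n}\frac1{|U_p|}.
\]
For every $\cA$-section $S=U/L$, define a residue $m_S$ modulo $|S|$ by
\[
f(e_U)\equiv m_Se_U\pmod L .
\]

Let an $\cA$-section $S'=U'/L'$ be a multiple of $S$. For each $p$ we have
$U'_p=U_p$ or $U'_p=L'_p$, so $e_{U'}\equiv e_U\pmod{L'}$. Hence, modulo $L'$,
\[
f(e_{U'})\equiv f(e_U)\equiv m_Se_U\equiv m_Se_{U'},
\]
that is, $m_{S'}=m_S$.

Now let $S=U/L$ be principal. By Lemma~\ref{principal}, $m_S$ belongs to
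$\aut(S)$ and induces $\varphi_S$, and Lemma~\ref{rigid} applies to $f^S$. Let
$T=V/M$ be a subsection of $S$. The $p$-component of $e_V$ is that of $e_U$
multiplied by a power of $p$. So Lemma~\ref{rigid} gives
$f(e_V)\equiv m_Se_V\pmod L$, whence $m_T\equiv m_S\pmod{|T|}$.

By Lemma~\ref{proj} and the equality $m_{S'}=m_S$, the last congruence holds
for all $\cA$-sections $T\sqsubseteq S$. Every member of $\frS_0$ lies below
a principal section, so $\{m_S\}_{S\in\frS_0}$ is a multiplier
inducing~$\varphi$.
\end{proof}

\section{From multipliers to isomorphisms}\label{s:toiso}

\begin{theorem}\label{toiso}
If $\varphi\in\Phi(\cA)$ is induced by an $\cA$-multiplier, then it is induced
by a permutation of $G$ that is an isomorphism of both $\cA$ and $\cA_0$.
\end{theorem}
\begin{proof}
Let $\{m_S\}$ be the multiplier. Below $q$ runs over $I(G)$, and $p$ is the
prime dividing $q$. If $X$ is the basic set containing $1/q$, then
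$1/q\notin\rad(X)$, because $0\notin X$. So there are principal sections
$U/L$ with $q\in I(U/L)$. Choose one with the smallest $L_p$, call it $S(q)$,
and put
\[
R_q=L_p,\qquad m_q=m_{S(q)}.
\]
Thus $R_q<\grp{1/q}$, and we take $m_q$ to be a unit. We claim that for every
principal section $S=U/L$,
\begin{equation}\label{local}
R_q\le L\quad\text{and}\quad (m_q-m_S)/q\in L\qquad\text{for all }q\in I(U).
\end{equation}
This is clear if $1/q\in L$. Otherwise $q\in I(S)$, and $R_q\le L_p$ by the
choice of $S(q)$. Then $T=(\grp{1/q}+L)/L$ satisfies $T\sqsubseteq S$ and
$T\sqsubseteq S(q)$, and it is an $\cA$-section because $\cA_S$ is cyclotomic.
So $m_q\equiv m_S\pmod{|T|}$, which proves~\eqref{local}.

\emph{A coset S-ring.} For $x\in G$ put
\[
R(x)=\sum_{q\in I(\grp x)}R_q .
\]
This group depends only on $\grp x$, and $R(x)_p<\grp x_p$ whenever
$\grp x_p\ne0$. So every element of $x+R(x)$ generates $\grp x$. Hence these
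cosets form a partition of $G$, which has $\{0\}$ as a class and is stable
under negation. The product in $\Z G$ of the classes of $x$ and $y$ is an
integer multiple of the coset $x+y+R(x)+R(y)$. Every element $z$ of this
coset lies in $\grp{x,y}$, so $R(z)\le R(x)+R(y)$, and the coset is a union of
classes. Thus the partition defines a coset S-ring $\cB$.
By~\eqref{local}, $R(x)\le\rad(X)$ whenever $x$ lies in a basic set $X$ of
$\cA$. Therefore
\[
\cA\subseteq\cA_0\subseteq\cB .
\]

\emph{The permutation.} Every $x\in G$ has a unique expansion
$x=\sum_q a_q(x)/q$ with digits $0\le a_q(x)<p$. For $U\le G$, we have
$x-y\in U$ exactly when $a_q(x)=a_q(y)$ for all $q\notin I(U)$. Put
\[
f(x)=\sum_q m_q\,a_q(x)/q .
\]
If $S=U/L$ is principal and $d\in U$, then by~\eqref{local}, for all $y\in G$,
\begin{equation}\label{key}
f(y+d)-f(y)-m_Sd=
\sum_{q\in I(U)}\bigl(a_q(y+d)-a_q(y)\bigr)\frac{m_q-m_S}q\ \in\ L .
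\end{equation}
In particular, if $y,d\in G_p$ and $d$ has order $q$, then taking $S=S(q)$
gives $f(y+d)-f(y)\in m_qd+R_q$. Since $f$ acts componentwise on
$\bigoplus_pG_p$, for every $d\in G$ there is a unit $k_d$ such that
\[
f(y+d)-f(y)\in k_dd+R(d)\qquad\text{for all }y\in G .
\]
The right-hand side is a basic set of $\cB$ consisting of generators of
$\grp d$. Hence $f$ is a bijection, $f(y+H)=f(y)+H$ for every subgroup $H$,
and
\[
f(y+d+R(d))=f(y+d)+R(d)=f(y)+k_dd+R(d).
\]
Thus $f$ is an isomorphism of $\cB$.

Extend $f$ linearly to $\Z G$. As $\cA$ and $\cA_0$ lie in $\cB$, it remains
to check that $f$ acts on $\cA$ as $\varphi$ and preserves $\cA_0$. If $X$ is
a basic set of $\cA$ with principal section $S$, then
$f(X)=m_SX=X^\varphi$ by~\eqref{key} with $y=0$ and by~\eqref{onbasic}. Next,
let $x+H$ be a basic set of an arbitrary coset S-ring over $G$. We have
$f(x)=kx$ for some unit $k$, so $f(x+H)=k(x+H)$ is a basic set of the same
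ring by Theorem~\ref{schur}. Thus $f$ preserves every coset S-ring, and hence
preserves~$\cA_0$.
\end{proof}

\section{Proof of Theorem~\ref{main1}}

By Theorems~\ref{tomult} and~\ref{toiso}, every element of
$\Phi_\infty(\cA)$ is the restriction of a similarity of $\cA_0$.

For the converse, we first show that $(\cA_0)_S=\Z S$ for every principal
section $S=U/L$ of $\cA$. Let $\cC\supseteq\cA$ be a coset S-ring; then
$\cC_S$ is also a coset S-ring. Take $K$ and $x$ as in
Lemma~\ref{principal}, and let $x+H$ be the basic set of $\cC_S$ containing
$x$. It lies in $Kx$, and hence so does $kx+H=k(x+H)$ for each $k\in K$.
Therefore $H\le\rad(Kx)=0$. So the generator $x$ belongs to $\cC_S$, and
$\cC_S=\Z S$. Thus each $L$-coset in $U$ is a $\cC$-set for every $\cC$, and
hence is an $\cA_0$-set, as claimed.

By Lemma~\ref{descent}(1) applied to $\cA_0$, we get $(\cA_0)_S=\Z S$ for all
$S\in\frS_0$. Let $\psi\in\Phi(\cA_0)$. Then for each $S\in\frS_0$ the
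similarity $\psi_S$ is induced by a unique $m_S\in\aut(S)$. By
Lemma~\ref{descent}(2) and this uniqueness, $\{m_S\}$ is an $\cA$-multiplier.
If $X$ is a basic set of $\cA$ with principal section $S$, then
$X^\psi=m_SX$, which is a basic set of $\cA$ by Theorem~\ref{schur}. So $\psi$
restricts to a similarity of $\cA$, and this similarity is induced by
$\{m_S\}$. By Theorem~\ref{toiso} it belongs to $\Phi_\infty(\cA)$.\qed

\section{Proof of Theorem~\ref{main2}}

For $\varphi\in\Phi(\cA)$ and $S\in\frS_0$, let $C_S(\varphi)$ be the set of
all elements of $\aut(S)$ that induce $\varphi_S$. By Lemmas~\ref{descent}
and~\ref{principal}, the family $\Sigma(\varphi)=\{C_S(\varphi)\}$ is an outer
multiplier. Theorems~\ref{tomult} and~\ref{toiso} say that
$\varphi\in\Phi_\infty(\cA)$ if and only if $\Sigma(\varphi)$ lies in the image
of $\theta$. So the theorem follows from the lemma below.

\begin{lemma}\label{outer}
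Every outer $\cA$-multiplier equals $\Sigma(\varphi)$ for some
$\varphi\in\Phi(\cA)$.
\end{lemma}
\begin{proof}
Let $\{C_S\}$ be an outer multiplier. For a basic set $X$ with principal
section $S$, put $X'=c_XX$, where $c_X\in C_S$. This set does not depend on
the choice of $c_X$, and it is a basic set with the same size and principal
section as $X$. So $X\mapsto X'$ permutes the basic sets. Let $\varphi$ be the
linear extension of this permutation to~$\cA$.

Let $T=V/M\in\frS_0$ and $c\in C_T$. Then
\begin{equation}\label{modM}
Z'+M=cZ+M\qquad\text{for every basic set }Z\subseteq V .
\end{equation}
Indeed, let $U/L$ be the principal section of $Z$. The section
$T_1=(U+M)/(L+M)$ lies below both $U/L$ and $T$, so $c_Z$ and $c$ reduce to
elements of $C_{T_1}$. Hence $c_ZZ$ and $cZ$ have the same image in $T_1$,
and both are unions of $L$-cosets. This proves~\eqref{modM}. Comparing sizes,
we deduce that $\varphi(\un{Z+M})=\un{cZ+M}$. So $\varphi$ agrees with the
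ring automorphism $\xi\mapsto\xi^{(c)}$ induced by $x\mapsto cx$ on all
elements of $\cA\cap\Z V$ that are invariant under translation by~$M$.

Once $\varphi$ is known to be multiplicative, \eqref{modM} gives
$\Sigma(\varphi)=\{C_S\}$. So let $X$ and $Y$ be basic sets, and put
\[
\xi=\un X\cdot\un Y,\qquad \eta=\un{X'}\cdot\un{Y'},\qquad V=\grp{X,Y}.
\]
We must show that $\varphi(\xi)=\eta$. Let $M$ be the largest $\cA$-subgroup
of $V$ under which both $\xi$ and $\eta$ are invariant.

Suppose that case (2) of Theorem~\ref{LM} holds for $\cA_{V/M}$, with
$\cA$-groups $M<L\le U<V$. One of $X,Y$, say $X$, lies outside $U$, and then
so does $X'$. Hence $X+M$ and $X'+M$ are unions of $L$-cosets. But
$|M|\xi=\un M\,\xi$ is a positive multiple of $\un{X+M}\cdot\un Y$, so $\xi$ is
$L$-invariant, and likewise so is $\eta$. This contradicts the choice of~$M$.

Thus case (1) holds. A basic set containing a generator of $V$ then has its
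radical inside $M$, so $V/M\in\frS_0$. Take $c\in C_{V/M}$. By~\eqref{modM}
and $|X'|=|cX|$, the elements $\un{X'}$ and $\un{cX}$ have the same image in
$\Z[V/M]$, and the same is true for $Y$. Hence $\eta$ and
$\xi^{(c)}=\un{cX}\cdot\un{cY}$ have the same image there. Both are
$M$-invariant, so $\eta=\xi^{(c)}=\varphi(\xi)$.
\end{proof}

\end{document}
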